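\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\chr}{chr}
\DeclareMathOperator{\ord}{ord}

\title[Difference graphs of $S$-units]{A local--global principle for difference graphs of $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C25, 05C62, 11D61, 11P55}
\keywords{Arithmetic graphs, representability, chromatic number, $S$-unit equations, circle method}

\begin{document}

\begin{abstract}
A finite graph $G$ is representable with a finite set $S$ of primes if its vertices can be labelled by distinct $S$-integers so that two vertices are adjacent exactly when their labels differ by an $S$-unit. Gy\H{o}ry, Hajdu and Tijdeman proved that every $G$ is representable with infinitely many $S$.

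We show that $G$ is representable with \emph{every} $S$ containing a certain finite set of primes. More precisely, let $G$ have $n$ vertices, and let $S$ contain at least $y^{1-(100n)^{-9}}$ primes up to $y$ for one $y$ that is large in terms of $n$. Then $G$ is representable with $S$ if and only if $S$ contains all primes less than the chromatic number of $G$. We prove that a positive power of $y$ is needed here. Under the same hypothesis we determine which graphs are infinitely representable with $S$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite set of primes, $\Z_S$ the ring of $S$-integers of $\Q$, and $\Z_S^*$ its unit group. A set $A\subseteq\Z_S$ is the vertex set of a graph $\G_S(A)$ in which $a$ and $b$ are adjacent when
$$a-b\in\Z_S^*.$$
A finite simple graph $G$ is {\sl representable with} $S$ if $G\cong\G_S(A)$ for some $A$. It is {\sl infinitely representable with} $S$ if there are infinitely many such $A$ up to the maps $a\mapsto ua+b$ with $u\in\Z_S^*$, $b\in\Z_S$.

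These graphs go back to Gy\H{o}ry \cite{gy}. Their induced cycles were studied by Ruzsa \cite{ru} and by \'Custi\'c, Hajdu, Kreso and Tijdeman \cite{chkt}. Gy\H{o}ry, Hajdu and Tijdeman \cite[Theorem 2.1]{ght1} proved that every finite graph is representable with infinitely many $S$. In \cite{ght2} they extended their results to number fields and made some of them effective. In the construction of \cite{ght1} the labels are found by the Chinese Remainder Theorem, and $S$ is made to contain the primes which happen to divide the differences along the edges. Thus $S$ cannot be prescribed. Questions 1 and 2 of \cite{ght1} ask for criteria for infinite representability and for representability with a given $S$.

In this paper we give such criteria for all $S$ that are dense enough at a single scale, in terms of the order of $G$. For these $S$ the only obstruction to representability is a local one (Section \ref{s2}). In particular, ``infinitely many $S$'' in the theorem above can be replaced by ``all sufficiently large $S$'', in the sense of inclusion. Section \ref{s3} shows that our density hypothesis has the right form, although we do not find the best exponent. Section \ref{s4} treats infinite representability. The proofs are in Sections \ref{p2}--\ref{p4}.

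When $S$ consists of all primes in an interval, the integral $S$-units are smooth numbers. Linear patterns in these were counted by Lagarias and Soundararajan \cite{ls}, Harper \cite{ha}, Lachand \cite{la}, and Matthiesen and Wang \cite{mw}. In particular, representability with the set of all primes up to a large bound can be deduced from \cite{la}. Like \cite{ls,ha}, we use the circle method with integers having very many prime factors. However, our $S$ may be badly distributed to many moduli at once, and the singular series is then not an Euler product. We bound it from below by means of the Brascamp--Lieb inequality for finite groups, due to Christ \cite{ch}. The use of its entropy form to count codewords is borrowed from Brakensiek, Chen, Dhar and Zhang \cite{bcdz}.

\section{Representability with dense sets of primes}\label{s2}

Write $\chr(G)$ for the chromatic number of $G$. If $p\notin S$, then reduction modulo $p$ is a proper colouring of $\G_S(A)$. Hence $G$ can be representable with $S$ only if $S$ contains all primes less than $\chr(G)$. Our main result is a converse.

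\begin{theorem}\label{main}
For every $n\geq2$ there is an effectively computable $C_1(n)$ with the following property. Let $S$ be a finite set of primes such that
\begin{equation}\label{dense}
|S\cap[1,y]|\geq y^{1-(100n)^{-9}}\quad\text{for at least one }y\geq C_1(n).
\end{equation}
Then a graph $G$ of order at most $n$ is representable with $S$ if and only if $S$ contains all primes less than $\chr(G)$.
\end{theorem}

Enlarging $S$ can destroy a representation by creating new edges. Nevertheless we have the following.

\begin{cor}\label{cor1}
There are effectively computable $C_2(n)$ and $C_3(n)$ such that a graph $G$ of order $n$ is representable

\noindent{\rm i)} with every finite $S$ containing all primes up to $C_2(n)$;

\noindent{\rm ii)} with every finite $S$ which contains all primes less than $\chr(G)$ and satisfies $\sum_{p\in S}1/p>C_3(n)$.
\end{cor}

We also obtain the density of the family of sets $S$ which represent $G$.

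\begin{cor}\label{cor2}
Among all sets $S$ of primes up to $y$, the proportion with which a given graph $G$ is representable tends to $2^{-\pi(\chr(G)-1)}$ as $y\to\infty$.
\end{cor}

\section{Sparser sets of primes}\label{s3}

The power of $y$ in \eqref{dense} cannot be replaced by any function of the form $y^{o(1)}$.

\begin{theorem}\label{sharp}
There are a graph $G$ with $\chr(G)=5$ and a constant $\theta>0$ such that, for every large $y$, some set $S\supseteq\{2,3\}$ of at least $y^\theta$ primes up to $y$ does not represent $G$.
\end{theorem}

\noindent{\bf Question.} What is the infimum of the exponents admissible in \eqref{dense}? Does it tend to $1$ as $n\to\infty$?

\section{Infinite representability}\label{s4}

A disconnected graph of order at least $3$ which is representable with $S$ is infinitely representable with $S$ \cite[Theorem 4.2]{ght1}. For connected graphs we use the Cartesian product $G_1\square G_2$, in which two pairs are adjacent if they agree in one coordinate and are adjacent in the other.

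\begin{theorem}\label{infinite}
Let $S$ satisfy \eqref{dense}, and let $p$ be the least prime outside $S$. A connected graph $G$ of order at most $n$ is infinitely representable with $S$ if and only if, for some graphs $G_1,G_2$ of chromatic number at most $p$, it is isomorphic to an induced subgraph of $G_1\square G_2$ on which neither projection is constant.
\end{theorem}

One may take $G_1,G_2$ of order at most $n$, so the condition can be checked in finitely many steps. Its necessity is close to the characterization by degenerate representations in \cite{ght2}. The new point is that it depends on $S$ only through $p$. We do not settle the two questions of \cite{ght1} for sets $S$ which fail \eqref{dense}.

\section{Proofs of the results stated in Section \ref{s2}}\label{p2}

Put
$$\eps=(100n)^{-9},\qquad \eta=10^{-5}n^{-4},\qquad \delta=\eta/100.$$
In this section implied constants are effective and depend only on $n$, unless indicated otherwise. We write $\ee(z)=\exp(2\pi iz)$.

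A {\sl system} is a simple graph with $v\leq2n$ vertices and $m$ edges, $1\leq m\leq n^2$, together with a linear form
$$\ell_e=u+\kappa_e(b_i-b_j),\qquad \kappa_e\in\Z,\quad 1\leq|\kappa_e|\leq n!,$$
in the variables $u,b_1,\dots,b_v$ for each edge $e=ij$. We shall count points at which all $\ell_e$ are $S$-units. For a function $g$ on $\Z/Q\Z$, let $\Lambda_Q(g)$ be the mean of $\prod_eg(\ell_e)$ over $(\Z/Q\Z)^{v+1}$.

\subsection{The local density}
We write groups multiplicatively and denote Shannon entropy by $\HH$. The first lemma is the entropy form of a case of \cite[Theorem 1.1]{ch}. We include a proof by the usual self-convolution argument.

\begin{lemma}\label{BL}
Let $\pi_p$ be finitely many homomorphisms on a finite abelian group $\Gamma$, and let $\sigma>0$. If $|\Theta|\leq\prod_p|\pi_p\Theta|^\sigma$ for all subgroups $\Theta$, then $\HH(\xi)\leq\sigma\sum_p\HH(\pi_p\xi)$ for every random element $\xi$ of $\Gamma$.
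\end{lemma}

\begin{proof}
Choose $\xi$ to maximize $J(\xi)=\HH(\xi)-\sigma\sum_p\HH(\pi_p\xi)$. After a translation, its support contains $1$. For an independent copy $\xi'$ we have
$$2\HH(\xi)=\HH(\xi\xi')+\HH(\xi\mid\xi\xi'),\qquad
2\HH(\pi_p\xi)\geq\HH(\pi_p(\xi\xi'))+\HH(\pi_p\xi\mid\xi\xi').$$
Applying maximality to the conditional distributions gives $2J(\xi)\leq J(\xi\xi')+J(\xi)$. So $\xi\xi'$ is also a maximizer. On iteration the distributions converge to the uniform distribution on a subgroup, where $J\leq0$.
\end{proof}

\begin{lemma}\label{peel}
Let $\Gamma$ be a subgroup of a finite product $\prod_p\Gamma_p$ of finite abelian groups indexed by primes, and denote projections by subscripts. Let $\sigma>0$. Suppose that every nontrivial $\Theta\leq\Gamma$ with $|\Theta|\geq\prod_p|\Theta_p|^\sigma$ has a projection with $1<|\Theta_p|\leq p^{1/100}$. Then there are subgroups $Y_p\leq\Gamma_p$ with $|Y_p|\leq p^{1/100}$ such that every random element $\xi$ of $\Gamma$ satisfies
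\begin{equation}\label{ent}
\HH(\xi)\leq\sum_p\bigl(\sigma\HH(\xi_p)+\HH(\xi_p\mid\xi_pY_p)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. Choose $\Theta\leq\Gamma$ to maximize $|\Theta|/\prod_p|\Theta_p|^\sigma$. By maximality, Lemma \ref{BL} applies to the maps $\Gamma/\Theta\to\Gamma_p/\Theta_p$, and so
$$\HH(\xi\Theta)\leq\sigma\sum_p\HH(\xi_p\Theta_p).$$
If $\Theta$ is trivial, we are done. Otherwise take $q$ with $1<|\Theta_q|\leq q^{1/100}$, put $Y_q=\Theta_q$, and let $\Gamma'$ be the kernel of $\Theta\to\Theta_q$. Then
$$\HH(\xi\Gamma'\mid\xi\Theta)=\HH(\xi_q\mid\xi\Theta)\leq\HH(\xi_q\mid\xi_qY_q).$$
The induction hypothesis for $\Gamma'$ supplies $Y_p$ for $p\neq q$. Apply it on each coset of $\Gamma'$. As $\xi\Gamma'$ determines $\xi_p\Theta_p$, we get
$$\HH(\xi\mid\xi\Gamma')\leq\sum_{p\neq q}\bigl(\sigma\HH(\xi_p\mid\xi_p\Theta_p)+\HH(\xi_p\mid\xi_pY_p)\bigr).$$
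Adding the three inequalities gives \eqref{ent}.
\end{proof}

\begin{lemma}\label{local}
Let $R$ be large in terms of $n$, and let $Q$ be the least common multiple of the positive integers up to $R$. Let $X$ be a group of Dirichlet characters modulo $Q$ having at most $KD^\eta$ members of conductor $\leq D$, for every $D\geq1$. Let $\C\subseteq(\Z/Q\Z)^*$ be a coset of their common kernel, and put $g=(Q/|\C|)1_\C$. Then for every system
$$\Lambda_Q(g)\gg K^{-(v+2)/\eta}.$$
\end{lemma}

\begin{proof}
Multiplying the variables by a unit, we may assume that $g=\frac Q{\varphi(Q)}\sum_{\chi\in X}\chi$. We work in $\prod_{p\mid Q}\Z_p$, and all moduli in this proof are composed of primes dividing $Q$. Fix a large constant $p_0=p_0(n)\leq R$.

\emph{Step 1: a modulus $r$.} Let $X(r)$ be the group of $\chi\in X$ with conductor dividing $r$. Among the multiples of $2\prod_{p\leq p_0}p$, choose $r$ to maximize $|X(r)|r^{-2\eta}$. The maximum is $\gg1$, so $r^\eta\ll K$. Let $U=\prod_pU_p$ be the group of units congruent to $1$ modulo $r$. Put $\Gamma=(X|_U)^m$, a group of characters $\xi=(\xi_p)$ of $\prod_pU_p^m$.

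The {\sl level} $d(\xi)$ is the least $d$ such that $\xi$ is trivial on the tuples congruent to $1$ modulo $rd$. Then $d(\xi)=\prod_pd(\xi_p)$, and the choice of $r$ gives
\begin{equation}\label{spread}
\#\{\xi\in\Gamma:d(\xi)\mid d\}=\bigl(|X(rd)|/|X(r)|\bigr)^m\leq d^{2\eta m}.
\end{equation}
There are at most $p^{hm}$ characters of $U_p^m$ of level $p^h$. For $h\geq1$ their orders are divisible by $p^{h-1}$, and by $p^h$ if $p\mid r$. Let $d_0(\xi)$ be the product of the primes $p\nmid r$ with $\xi_p\neq1$. The order of $\xi$ is at least $d(\xi)/d_0(\xi)$, and by \eqref{spread} it is at most $d(\xi)^{1/2}$. Hence
\begin{equation}\label{rad}
d(\xi)\leq d_0(\xi)^2.
\end{equation}
In particular, $d_0(\xi)>p_0$ if $\xi\neq1$.

\emph{Step 2: counting characters.} Put $\sigma=1/(100(m+2))$, so that $202\eta m<\sigma$. Suppose that all nontrivial projections of a nontrivial $\Theta\leq\Gamma$ have $|\Theta_p|>p^{1/100}$. The levels in such a $\Theta_p$ are at most $p|\Theta_p|\leq|\Theta_p|^{101}$, so \eqref{spread} gives $|\Theta|<\prod_p|\Theta_p|^\sigma$. Thus Lemma \ref{peel} applies and yields groups $Y_p$. For $p\mid r$ the group $Y_p$ is a $p$-group, hence trivial.

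Call $\xi\in\Gamma$ a {\sl survivor} if $\xi_p\notin Y_p\setminus\{1\}$ for all $p$. Let $\xi$ be uniformly distributed on the survivors of level at most $D$. Then
$$\HH(\xi_p\mid\xi_pY_p)\leq\Pr(\xi_p\neq1)\log|Y_p|\leq\tfrac1{100}\E\log d(\xi_p).$$
Gibbs' inequality with the weights $d(\xi_p)^{-m-2}$ gives
$$\HH(\xi_p)\leq(m+2)\E\log d(\xi_p)-\log(1-p^{-2}).$$
By \eqref{ent} there are at most $2D^{1/50}$ survivors of level at most $D$. By \eqref{rad},
\begin{equation}\label{surv}
\#\{\text{survivors }\xi:d_0(\xi)\leq D\}\leq2D^{1/25}.
\end{equation}
For the whole of $\Gamma$, the hypothesis gives
\begin{equation}\label{all}
\#\{\xi\in\Gamma:d_0(\xi)\leq D\}\leq\bigl(K(rD^2)^\eta\bigr)^m\ll K^{2m}D^{1/25}.
\end{equation}

\emph{Step 3: local measures.} For $p\mid r$, let $\rho_p$ be normalized Haar measure on the $(u,b)\in(1+r\Z_p)\times(r\Z_p)^v$. For $p\nmid r$, let it be normalized Haar measure on the set where all $\ell_e$ are units. This set has measure at least $1-m/p$. Put $\rho=\prod_p\rho_p$, and regard each $\xi\in\Gamma$ as a function of $(u,b)$ by evaluating it at $(\ell_e)_e$. Let $F=\sum_{\xi\in\Gamma}\xi\geq0$. Since $(1-m/p)(1-1/p)^{-m}\geq1-m^2/p^2$, we have
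\begin{equation}\label{restrict}
\Lambda_Q(g)\gg r^{-v-1}\int F\,d\rho.
\end{equation}

If $p\nmid r$ and $\xi_p\neq1$, then
\begin{equation}\label{jacobi}
\Bigl|\int\xi_p\,d\rho_p\Bigr|\leq2p^{-1/2}.
\end{equation}
Indeed, take an edge $e=ij$ at which $\xi_p$ has a nontrivial component $\chi$, extend all components by zero, and fix all variables except $b_i,b_j$. The other factors form a product of a function of $b_i$ and a function of $b_j$, both bounded by $1$. The additive Fourier coefficients of $\chi$ on $\Z_p$ are normalized Gauss sums, of modulus at most $p^{-1/2}$, and $p\nmid\kappa_e$. So Parseval's identity gives \eqref{jacobi}.

\emph{Step 4: reweighting.} For $p\nmid r$, consider the image of $\rho_p$ on the quotient of $U_p^m$ dual to $Y_p$. By \eqref{jacobi} its density is $1$ plus a combination of characters from $Y_p$ whose coefficients have absolute sum at most $2p^{1/100-1/2}\leq1/2$. Let $w_p$ be the reciprocal of this density. Then $|w_p-1|\leq1$, and by the geometric series $w_p$ is a combination of characters from $Y_p$ with absolute coefficient sum at most $2$. Therefore $\int\xi_pw_p\,d\rho_p$ equals $1$ for $\xi_p=1$, vanishes for $\xi_p\in Y_p\setminus\{1\}$, and has modulus at most $4p^{-1/2}$ otherwise. Put $w=\prod_{p\nmid r}w_p$. We may assume that $8p^{-1/2}\leq p^{-1/3}$ for $p>p_0$. For large $p_0$, \eqref{surv} yields
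$$\int Fw\,d\rho\geq1-\sum_{\text{survivors }\xi\neq1}d_0(\xi)^{-1/3}\geq\frac12.$$

Expand $w=\sum_sw^{(s)}$, where $s$ is squarefree and coprime to $r$, and $w^{(s)}=\prod_{p\mid s}(w_p-1)$. The integral $\int\xi w^{(s)}d\rho$ vanishes unless $s\mid d_0(\xi)$, and
$$\sum_s\Bigl|\int\xi w^{(s)}d\rho\Bigr|\leq\prod_{p\mid d_0(\xi)}8p^{-1/2}\leq d_0(\xi)^{-1/3}.$$
By \eqref{all}, the terms $s>D$ contribute $O(K^{2m}D^{-1/4})$ to $\int Fw\,d\rho$. This is at most $1/4$ for some $D\ll K^{8m}$. The terms $s\leq D$ contribute at most $D\int F\,d\rho$. Hence $\int F\,d\rho\gg K^{-8m}$. The lemma follows from \eqref{restrict}, since $r\ll K^{1/\eta}$ and $8m\leq1/\eta$.
\end{proof}

\subsection{Random products of primes}
Let $S$ satisfy \eqref{dense}, and take the largest $y$ for which the inequality holds. Some interval $(x/2,x]$ with $y^{1/2}\leq x\leq y$ contains a set $B$ of at least $y^{1-\eps}/(2\log y)$ primes of $S$. Thus $x$ is as large as we please. Put
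$$k=8\lfloor x^\delta/8\rfloor,\qquad R=k^{1/100},\qquad \Delta=x^{2\eps},$$
and define $Q$ as in Lemma \ref{local}. As $\delta^2/(100n)=100\eps$, we have
\begin{equation}\label{Delta}
\Delta^2\log x\leq R^{\delta/n}.
\end{equation}

Suppose that a primitive character of conductor $\leq R$ is not constant on $B$, but takes one value on more than $(1-R^{-3})|B|$ of its elements. Then delete the other elements. This can happen at most $R^2$ times. So we may assume that $|B|\geq x/\Delta$, and that every character of modulus $\leq R$ is either constant on $B$ or takes each value at most $(1-R^{-3})|B|$ times there.

Let $X$ be the group of characters modulo $Q$ which are constant on $B$. Let $P$ be the product of $k$ independent, uniformly chosen elements of $B$. Modulo $Q$, all values of $P$ lie in one coset $\C$ of the common kernel of $X$. Define $g$ as in Lemma \ref{local}. The variance of $\log P$ is at most $k$, so there is an integer $N$ with
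$$\Pr(N\leq P\leq4N)\gg k^{-1/2},\qquad \tfrac14(x/2)^k\leq N\leq x^k.$$
Fix a smooth $W\geq0$, supported in $[1/2,5]$, with $W(z)=z$ on $[1,4]$.

We say that a smooth function $V$ supported in $[1/2,5]$ has {\sl scale} $D$ if $\int|V^{(j)}|\ll_jD^j$ for all $j\geq0$. Its Mellin transform $\widetilde V(t)=\int V(z)z^{-it-1}dz$ then satisfies
\begin{equation}\label{mellin}
V(z)=\frac1{2\pi}\int\widetilde V(t)z^{it}dt,\qquad \widetilde V\ll1,\qquad\int_{|t|>D^2}|\widetilde V(t)|\,dt\ll D^{-100}.
\end{equation}
Finally, put $\mu(\chi,t)=|B|^{-1}\sum_{p\in B}\chi(p)p^{it}$.

We need the hybrid large sieve \cite[Chapter 7]{mo} and Vinogradov's bilinear estimate \cite[Chapter 13]{ik}. Below, $\sum_{\chi}^{(D)}$ runs over the primitive characters of conductor at most $D$.

\medskip\noindent{\bf Theorem A.} {\sl For $D,M\geq1$ and complex numbers $z_a$,
$$\sum\nolimits_\chi^{(D)}\sum_{|j|\leq D+1}\ \max_{j\leq t\leq j+1}\Bigl|\sum_{a\leq M}z_a\chi(a)a^{it}\Bigr|^2\ll(M+D^3)\log(2M)\sum_a|z_a|^2.$$}

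\noindent{\bf Theorem B.} {\sl If $(c,q)=1$ and $|\alpha-c/q|\leq q^{-2}$, then
$$\sum_{a,a'\leq M}z_az_{a'}\ee(\alpha aa')\ll(M^2/q+M+q)^{1/2}\log(2q)\sum_a|z_a|^2.$$}

\begin{lemma}\label{chars}
{\rm i)} For $R\leq D\leq x^{k/50}$ we have
$$k^{1/2}\sum\nolimits_\chi^{(D)}\int_{-D}^D|\mu(\chi,t)|^{k/2}dt\ll D^{13\delta}.$$

\noindent{\rm ii)} For every $D\geq1$, the group $X$ has $O(R^{\delta/n}D^{12\delta})$ members of conductor at most $D$.

\noindent{\rm iii)} There is $\lambda\gg k^{-1/2}$ such that, for all $V$ of scale $R$ and all $\chi$ of modulus at most $R$,
$$\lambda^{-1}\E\,V(P/N)\chi(P)=\widetilde V(0)\,\E_{h\in\C}\chi(h)+O(R^{-30}).$$
\end{lemma}

\begin{proof}
Let $B'\subseteq B$ contain at least half of $B$. For $\chi$ not vanishing on $B'$, put
$$\nu(\chi,t)=\bigl(\E_{p,p'\in B'}|\chi(p)\overline{\chi}(p')(p/p')^{it}-1|^2\bigr)^{1/2}.$$
Then $\nu(\chi\chi',t+t')\leq\nu(\chi,t)+\nu(\chi',t')$, and
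$$|\E_{p\in B'}\chi(p)p^{it}|=(1-\nu(\chi,t)^2/2)^{1/2}\leq\exp(-\nu(\chi,t)^2/4).$$
For fixed $p'$, $\kappa>0$ and $0<|t|\leq x^{1/2}$, the number of integers $a\in(x/2,x]$ with $|(a/p')^{it}-1|\leq\kappa$ is $O((1+|t|)(1+\kappa x/|t|))$. This is less than $|B'|/2$ when $\kappa$ is a small multiple of $\min(1,|t|)/\Delta$. Hence
\begin{equation}\label{space}
\nu(1,t)\gg\min(1,|t|)/\Delta\qquad(|t|\leq x^{1/2}).
\end{equation}

Let $\chi$ have conductor at most $x^{k/50}$, and let $B'$ consist of the primes of $B$ not dividing the conductor. If $t_0$ minimizes $\nu(\chi,t)$ on a unit interval $J$, then $2\nu(\chi,t)\geq\nu(1,t-t_0)\gg|t-t_0|/\Delta$ on $J$. Thus
\begin{equation}\label{unit}
\int_J|\mu(\chi,t)|^{k/4}dt\ll\Delta k^{-1/2}.
\end{equation}
For $1\leq D\leq x^{k/50}$, let $l\geq1$ be the least integer with $x^l\geq D^3$. Then $2l\leq k/4$. The coefficients of the Dirichlet polynomial $\mu^l$ have sum $1$ and are at most $l!(\Delta/x)^l$. Summing over the unit intervals of Theorem A, we obtain
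\begin{equation}\label{sieve}
\sum\nolimits_\chi^{(D)}\sum_J\max_{t\in J}|\mu(\chi,t)|^{k/4}\ll l\cdot l!\,\Delta^l\log x\leq D^{12\delta}\Delta\log x.
\end{equation}
The last step is clear for $l=1$. For $l\geq2$ it follows from $x^l\leq D^6$ and $l\cdot l!\,\Delta^l\leq(k\Delta)^l\leq x^{2\delta l}$. Now \eqref{Delta}, \eqref{unit} and \eqref{sieve} give i). We get ii) from \eqref{sieve}, because $|\mu(\chi,0)|=1$ on $X$ and $Q\leq R^R\leq x^{k/50}$.

For iii), take $B'=B$ and $\tau=k^{-2/5}=R^{-40}$. By \eqref{mellin},
$$\E\,V(P/N)\chi(P)=\frac1{2\pi}\int_{-R^2}^{R^2}\widetilde V(t)\mu(\chi,t)^kN^{-it}dt+O(k^{-1}).$$
Let $h\leq R$ be the order of $\chi$. For $\tau\leq|t|\leq R^2$, \eqref{space} gives $\nu(\chi,t)\geq\nu(1,ht)/h\gg\tau/\Delta$. If $\chi$ is not constant on $B$, then the preparation of $B$ gives $\nu(\chi,0)\geq R^{-5/2}$, so $\nu(\chi,t)\geq R^{-5/2}-\tau\geq\tau$ for $|t|\leq\tau$. In these ranges $|\mu|^k\leq\exp(-k^{1/6})$, which is negligible. Note that $\E_{h\in\C}\chi(h)=0$ if $\chi$ is not constant on $B$.

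If $\chi$ is constant on $B$, then $\mu(\chi,t)^k=\mu(1,t)^k\,\E_{h\in\C}\chi(h)$. Put $\lambda=\frac1{2\pi}\int_{-\tau}^\tau\mu(1,t)^kN^{-it}dt$, a real number. As $\widetilde V(t)=\widetilde V(0)+O(|t|)$, in all cases
$$\E\,V(P/N)\chi(P)=\lambda\widetilde V(0)\,\E_{h\in\C}\chi(h)+O(k^{-4/5}).$$
Taking $V=W$ and $\chi=1$ shows that $\lambda\gg k^{-1/2}$, and iii) follows.
\end{proof}

For $\chi$ modulo $q$, induced by a primitive $\chi^*$ modulo $q^*$, put $\gamma_\chi(a)=\sum_{c\bmod q}\chi(c)\ee(ac/q)$. The evaluation of Gauss sums \cite[Chapter 9]{mv} gives
\begin{equation}\label{gauss}
|\gamma_\chi(a)|\leq\sqrt{q^*}\,\gcd(q/q^*,a).
\end{equation}
Let $c_q$ be Ramanujan's sum, and let $(c,q)=1$. By orthogonality, with both sums over $\chi$ modulo $q$,
\begin{equation}\label{expand}
\ee(-ch/q)=\frac1{\varphi(q)}\sum_\chi\chi(c)\overline{\gamma_\chi(h)},\qquad
c_q(a-h)=\frac1{\varphi(q)}\sum_\chi\gamma_\chi(a)\overline{\gamma_\chi(h)}.
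\end{equation}

\begin{lemma}\label{coeff}
Let $R\leq D\leq x^{k/100}$. There are numbers $I(\chi^*)\geq0$ with $\sum_{\chi^*}^{(D)}I(\chi^*)\ll D^{29\delta}$ such that, for $V$ of scale $D$ and $\chi$ of modulus $q\leq D$,
$$\lambda^{-1}\E\,V(P/N)\overline{\gamma_\chi(P)}\ll\sqrt{q^*}\,\bigl(\|\widetilde V\|_\infty+D^{-1}\bigr)I(\chi^*).$$
\end{lemma}

\begin{proof}
Counted with multiplicity, $q$ has at most $k/2$ prime factors in $B$. So the proportion $\vartheta$ of primes of $B$ dividing $q$ is at most $k/|B|$. Condition on the positions and values of those factors of $P$ which divide $q$. Let their number be $j$ and their product $P'$. As $\overline{\gamma_\chi(P)}=\chi(P/P')\overline{\gamma_\chi(P')}$, such a pattern contributes to $\E\,\overline{\gamma_\chi(P)}P^{it}$ at most
$$\sqrt{q^*}\gcd(q,P')\cdot|B|^{-j}|\mu(\chi,t)|^{k-j}$$
in modulus. Call $|B|^{-j}|\mu(\chi,t)|^{k-j}$ the weight of the pattern. If $d\mid q$ is a product of $l$ primes of $B$, the patterns with $d\mid P'$ have total weight at most $(k/|B|)^l(|\mu(\chi,t)|+\vartheta)^{k-l}$. Here $d(k/|B|)^l\leq(k\Delta)^l\leq d^{2\delta}$, and $|\mu(\chi,t)|+\vartheta\leq\min(1,|\mu(\chi^*,t)|+2\vartheta)$. Summing over $d=\gcd(q,P')$, we find
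\begin{align*}
\E\,\overline{\gamma_\chi(P)}P^{it}&\ll\sqrt{q^*}\,D^{3\delta}\bigl(|\mu(\chi^*,t)|+2\vartheta\bigr)^{k/2}\\
&\ll\sqrt{q^*}\,D^{3\delta}\bigl(|\mu(\chi^*,t)|^{k/2}+x^{-k/4}\bigr).
\end{align*}
For the last step, distinguish whether or not $|\mu(\chi^*,t)|\geq k\vartheta$. By \eqref{mellin} we may take
$$I(\chi^*)=D^{3\delta}\Bigl(k^{1/2}\int_{-D^2}^{D^2}|\mu(\chi^*,t)|^{k/2}dt+D^{-2}\Bigr).$$
Lemma \ref{chars} i), with $D^2$ in place of $D$, bounds the sum of these numbers.
\end{proof}

\subsection{Counting representations}
Put $L=\lfloor N/n!\rfloor$. For a system and a function $f$ on $\Z$, let $\Lambda(f)$ be the mean of $\prod_ef(\ell_e)$ over the integer points of the box
$$2N<u\leq3N,\qquad 1\leq b_1,\dots,b_v\leq L.$$
There every $\ell_e$ lies in $[N,4N]$ and takes each value with probability at most $1/N$. From now on let
$$f(a)=\lambda^{-1}N\,W(a/N)\Pr(P=a).$$
This function is nonnegative and supported on $S$-units.

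\begin{lemma}\label{count}
For every system, $\Lambda(f)=\Lambda_Q(g)+O(R^{-1/4})$ and $\Lambda(f)\ll R$.
\end{lemma}

\begin{proof}
For a summable $F$ on $\Z$, put $\widehat F(\alpha)=N^{-1}\sum_aF(a)\ee(-a\alpha)$. Let $\|F\|$ be its $L^{2n^2}$ norm for the uniform distribution on $\Z\cap[N,4N]$. For summable functions $F_e$ and any edge $e=ij$, the mean over the box satisfies
\begin{equation}\label{neumann}
\E\prod_{e'}F_{e'}(\ell_{e'})\ll\|\widehat F_e\|_\infty\prod_{e'\neq e}\|F_{e'}\|.
\end{equation}
To see this, fix all variables except $b_i,b_j$. The factors with $e'\neq e$ form a product $U_1(b_i)U_2(b_j)$. By Fourier inversion and Parseval's identity, the mean over $b_i,b_j$ is at most $(N/L)\|\widehat F_e\|_\infty(\E|U_1(b_i)U_2(b_j)|^2)^{1/2}$. Now apply H\"older's inequality. The analogue of \eqref{neumann} on $\Z/Q\Z$, with norms and Fourier coefficients defined by means, holds for the same reason, since multiplication by $\kappa_e$ is at most $n!$-to-one.

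Fix a smooth $\psi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\check\psi(z)=\int\psi(\beta)\ee(\beta z)d\beta$. Let $D$ run through $R,2R,4R,\dots,D_1$, where $\frac12x^{k/100}<D_1\leq x^{k/100}$. Define $f_D$ by
$$\widehat f_D(\alpha)=\widehat f(\alpha)\sum_{q\leq D}\ \sum_{c\in\Z,\ (c,q)=1}\psi\bigl(N(\alpha-c/q)/D\bigr).$$
The terms of this sum have disjoint supports. By Fourier inversion,
\begin{equation}\label{fD}
f_D(a)=\lambda^{-1}\E\,V_a(P/N)\sum_{q\leq D}c_q(a-P),
\end{equation}
where $V_a(z)=W(z)D\check\psi(D(a/N-z))$ has scale $D$, uniformly in $a$.

\emph{Step 1: size of $f_D$.} Insert \eqref{expand} into \eqref{fD}, write $q=q^*l$, and use \eqref{gauss} and Lemma \ref{coeff}. This gives
$$f_D(a)\ll\sum\nolimits_{\chi^*}^{(D)}I(\chi^*)\sum_{l\leq D/q^*}\frac{q^*\gcd(l,a)}{\varphi(q^*l)}\ll D^{30\delta}\#\{d\leq D:d\mid a\}.$$
The $s$-th moment of the last factor on $[1,4N]$ is at most
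$$\sum_{d_1,\dots,d_s\leq D}\frac1{\operatorname{lcm}(d_1,\dots,d_s)}\ll_s(\log D)^{2^s}.$$
Hence $\|f_D\|\ll D^{31\delta}$. Also $\|f\|\ll k^{1/2}(k\Delta)^k\ll D_1^{200\delta}$.

\emph{Step 2: consecutive differences.} Let $D>R$. The function $\widehat f_D-\widehat f_{D/2}$ is supported on points $\alpha=c/q+\beta$ with $(c,q)=1$, $q\leq D$, $N|\beta|\leq2D$ and $\max(q,N|\beta|)\geq D/2$. The function $V(z)=W(z)\ee(-\beta Nz)$ has scale $D$. The second derivative test, in the variable $\log z$, gives $\|\widetilde V\|_\infty\ll(1+N|\beta|)^{-1/2}$. By \eqref{expand} and Lemma \ref{coeff}, $\widehat f(\alpha)\ll D^{30\delta}(q(1+N|\beta|))^{-1/2}$. Therefore
$$\|\widehat f_D-\widehat f_{D/2}\|_\infty\ll D^{-1/2+30\delta}.$$

If $\widehat f(\alpha)\neq\widehat f_{D_1}(\alpha)$, then Dirichlet's theorem gives a reduced fraction with $|\alpha-c/q|\leq q^{-2}$ and $D_1<q\leq N/D_1$. Remove $W$ by \eqref{mellin}, and split $P$ into two products of $k/2$ primes. Theorem B applies with $M=x^{k/2}$ and $\sum|z_a|^2\leq(k\Delta/x)^{k/2}\leq x^{\delta k}/M$. It yields
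$$\|\widehat f-\widehat f_{D_1}\|_\infty\ll k^{1/2}x^{\delta k}D_1^{-1/2}\log N\ll D_1^{-1/2+200\delta}.$$
We now pass from $f$ to $f_{D_1},f_{D_1/2},\dots,f_R$, changing one factor at a time and using \eqref{neumann}. As $200\delta m\leq1/4$, we get
\begin{equation}\label{tele}
\Lambda(f)-\Lambda(f_R)\ll\sum_DD^{-1/2+200\delta m}\ll R^{-1/4}.
\end{equation}
With H\"older's inequality and Step 1 this proves $\Lambda(f)\ll R$.

\emph{Step 3: the periodic function.} Put
$$g_D(a)=\sum_{q\mid Q,\ q\leq D}\E_{h\in\C}\,c_q(a-h).$$
This is the part of the Fourier series of $g$ with denominators at most $D$, so $g_{D_1}=g$. For $\chi$ modulo $q\mid Q$, the mean $\E_{h\in\C}\overline{\gamma_\chi(h)}$ vanishes unless $\chi$ induces a member of $X$, and its modulus is at most $\sqrt{q^*}$. By Lemma \ref{chars} ii), only $O(D^{13\delta})$ primitive characters of conductor $\leq D$ occur. Using this in place of Lemma \ref{coeff}, we obtain from \eqref{gauss} and \eqref{expand}, as above, that $\|g_D\|\ll D^{31\delta}$ and $\|\widehat g_D-\widehat g_{D/2}\|_\infty\ll D^{-1/2+30\delta}$ on $\Z/Q\Z$. Hence
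\begin{equation}\label{tele2}
\Lambda_Q(g)-\Lambda_Q(g_R)\ll R^{-1/4}.
\end{equation}

\emph{Step 4: comparison at level $R$.} Take $D=R$ in \eqref{fD}. Now $P$ is coprime to $q$, so $c_q(a-P)$ is a combination of at most $q$ characters $\chi(P)$ with coefficients of modulus at most $q$. By Lemma \ref{chars} iii),
$$f_R(a)=\widetilde V_a(0)g_R(a)+O(R^{-27}).$$
The Fourier transform of $W(z)/z$ decays rapidly and $\psi=1$ on $[-1,1]$, so $\widetilde V_a(0)=1+O(R^{-3})$ for $N\leq a\leq4N$. As $|g_R|\leq R^2$, we have $f_R=g_R+O(R^{-1})$ in this range. By H\"older's inequality, $\Lambda(f_R)=\Lambda(g_R)+O(R^{-1/4})$. Finally, $g_R$ has period $Q\leq R^R$, whence
$$\Lambda(g_R)-\Lambda_Q(g_R)\ll R^{2m}Q/L\ll R^{-1}.$$
Together with \eqref{tele} and \eqref{tele2}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity was noted in Section \ref{s2}. Suppose that $S$ contains all primes less than $\chr(G)$. A graph without edges is represented by multiples of a prime outside $S$, so assume that $G$ has an edge. Choose a proper colouring with colours $s_i\in\{0,\dots,\chr(G)-1\}$, and put
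$$a_i=s_iu+n!\,b_i.$$
For an edge $e=ij$ we have $a_i-a_j=(s_i-s_j)\ell_e$, where $\kappa_e=n!/(s_i-s_j)$, and $s_i-s_j$ is an $S$-unit. So all differences along edges are $S$-units whenever $\prod_ef(\ell_e)>0$.

By Lemma \ref{chars} ii), Lemma \ref{local} applies with $K\ll R^{\delta/n}$. As $v+2\leq2n$, it gives $\Lambda_Q(g)\gg R^{-2\delta/\eta}=R^{-1/50}$. By Lemma \ref{count},
\begin{equation}\label{lower}
\Lambda(f)\gg R^{-1/50}.
\end{equation}

It remains to exclude additional edges and coinciding labels. By the maximality of $y$, we have $|S\cap[1,t]|<t^{1-\eps}$ for $t>y$. Hence $\sum_{p\in S}p^{-1+\eps/2}\ll y^{\eps/2}\leq x^\eps=o(\log N)$. The number of positive integral $S$-units up to $4nN$ is therefore at most
$$(4nN)^{1-\eps/2}\prod_{p\in S}(1-p^{-1+\eps/2})^{-1}\ll N^{1-\eps/3}.$$
Let $i,j$ be distinct nonadjacent vertices. Call $(u,b_i,b_j)$ bad if $a_i-a_j$ is zero or an $S$-unit. As $|a_i-a_j|\leq4nN$, fixing $u$ and $b_j$ shows that the proportion of bad triples is $O(N^{-\eps/3})$.

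Let $\Phi(u,b_i,b_j)$ be the mean of $\prod_ef(\ell_e)$ over the other variables. The mean of $\Phi^2$ equals $\Lambda(f)$ for the system obtained by gluing two copies of $G$ at $i$ and $j$. That graph is simple, because $ij$ is not an edge. So the mean of $\Phi^2$ is $O(R)$ by Lemma \ref{count}. By the Cauchy--Schwarz inequality, the bad triples contribute $O(R^{1/2}N^{-\eps/6})=o(R^{-1/50})$ to \eqref{lower}. Consequently some point of positive weight is bad for no nonadjacent pair, and its labels $a_i$ represent $G$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
For large $y$, any set containing a third of the primes up to $y$ satisfies \eqref{dense}. This gives Corollary \ref{cor1} i). It also gives Corollary \ref{cor2}, since almost all sets of primes up to $y$ are of this kind. If \eqref{dense} fails, partial summation bounds $\sum_{p\in S}1/p$ in terms of $n$. This gives Corollary \ref{cor1} ii).
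\end{proof}

\section{Proof of the result stated in Section \ref{s3}}\label{p3}

By a {\sl triple} we now mean three coprime nonzero integers with sum zero. We use two Diophantine results. The second follows from \cite[Theorem 2]{sy}.

\medskip\noindent{\bf Theorem C.} (Evertse, Schlickewei and Schmidt \cite{ess}) {\sl For $a_1,\dots,a_l\in\Q^*$, the number of solutions of $a_1z_1+\dots+a_lz_l=1$ in $S$-units, with no vanishing subsum on the left, is bounded in terms of $l$ and $|S|$.}

\medskip\noindent{\bf Theorem D.} (Stewart and Yu) {\sl Let $(a,b,c)$ be a triple, one member of which has no prime factor exceeding $p'\geq2$. Then for every $\sigma>0$,
$$\log\max(|a|,|b|,|c|)\ll_\sigma p'\prod_{p\mid abc}p^\sigma.$$}

The count in a) below starts from the observation, used by Shparlinski and Stewart \cite{ss}, that the member of a triple with the most prime factors is determined by the other two. We combine it with a gap principle of the usual kind.

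\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\theta>0$ be a small constant. Put each prime in $(3,y]$ into a set $T$ independently with probability $\rho=y^{2\theta-1}$, and let $S=T\cup\{2,3\}$. We claim that, with probability tending to $1$, we have $y^\theta\leq|T|\leq y^{2\theta}$ and the following hold.

\smallskip\noindent a) No member of a triple of $S$-units has two distinct prime factors in $T$.

\noindent b) No triple of $S$-units involves exactly one prime of $T$.

\noindent c) If $z,1-z,w,1-w,z-w$ are $S$-units, then every prime of $T$ occurring in $z-w$ occurs in one of the other four numbers.

\smallskip
The bounds for $|T|$ follow from Chebyshev's inequality. For a), we count the triples $(a,b,c)$ composed of $2$, $3$ and exactly $j$ primes from $(3,y]$, at least $\max(2,j/3)$ of which divide $c$. Put $M=\max(|a|,|b|,|c|)$ and $\kappa=\frac12(j+3)^{-2}$. Record the following data.
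\begin{itemize}
\item The power $h$ of $2$ with $h\leq\log M<2h$. By Theorem D there are $O(j\log y)$ choices.
\item A prime $q$ with $q^{\ord_qc}\geq Z:=\exp(h/(j+3))$, or $q=\infty$ with $M/|c|\geq Z$. Such a $q$ exists, because $c$ has at most $j+2$ prime factors.
\item The sign of $a/b$, the primes $p\mid ab$, and for each of them the integer $\lfloor\ord_p(a/b)\log p/(\kappa h)\rfloor$.
\end{itemize}
Since $j-\max(2,j/3)+1\leq5j/6$, there are at most $j^{O(j)}y^{5j/6}\log y$ records.

Suppose that two triples have the same record, and put $\omega=(a/b)/(a'/b')>0$. Then $|\ord_p\omega|\log p<\kappa h$ for all $p$. If $h<6(j+3)$, then $\kappa h<\log2$ and so $\omega=1$. Otherwise $Z>400$, and the numerator and denominator of $\omega$ are at most $Z^{1/2}$. We have $\omega=(1+c/b)/(1+c'/b')$. If $q$ is finite, the numerator of $\omega-1$ is divisible by a power of $q$ which is at least $Z$. If $q=\infty$, then $|\omega-1|\leq8/Z<Z^{-1/2}$. Again $\omega=1$. So the record determines the triple up to sign. Thus the probability that $|T|\leq y^{2\theta}$ and a) fails is at most
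$$\sum_{2\leq j\leq y^{2\theta}}j^{O(j)}y^{5j/6}\rho^j\log y,$$
which is $o(1)$ for small $\theta$.

In a triple composed of $2$, $3$ and one prime from $(3,y]$, two members are $\{2,3\}$-units, and $\log M\ll y^{1/10}$ by Theorem D. There are $O(y^{2/5})$ such triples, so b) fails with probability $O(y^{2/5}\rho)=o(1)$.

If a) holds, the first four numbers in c) involve $j\leq6$ primes of $T$. Given these primes, Theorem C leaves $O(1)$ pairs $(z,w)$. If $z-w$ involves a further prime greater than $3$, all five numbers are $S$-units with probability at most $\rho^{j+1}$. As $\sum_{j\leq6}y^j\rho^{j+1}=o(1)$, the claim follows. Fix such an $S$.

Consider five $S$-integers whose differences are $S$-units, and adjoin $\infty$ as a sixth point. Any four of the six points give a triple of $S$-units, proportional to
$$\bigl((z_1-z_2)(z_3-z_4),\ (z_1-z_3)(z_4-z_2),\ (z_1-z_4)(z_2-z_3)\bigr),$$
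with the usual convention at $\infty$. Its members correspond to the three pairings of the four points. Up to sign it is invariant under M\"obius transformations. We show that no prime of $T$ occurs in any of these triples.

Suppose that $p\in T$ does not occur for some quadruple, and take a fifth point. After a M\"obius transformation the quadruple is $\infty,0,1,z$, and these points are distinct modulo $p$. The fifth point $w$ is congruent to at most one of them. By choosing which three points are sent to $\infty,0,1$, we may assume that $w$ is congruent to none of $\infty,0,1$. Then c) shows that $w\not\equiv z$. So $p$ occurs for no quadruple among these five points. Exchanging one point at a time, we see that each $p\in T$ occurs for all quadruples or for none.

If some $p\in T$ occurs, then by b) so does a second prime $p'\in T$. Consider the trees spanned by the six points in the $p$-adic and the $p'$-adic Bruhat--Tits trees. The prime divides the member belonging to a pairing $z_1z_2|z_3z_4$ exactly when the paths $z_1z_2$ and $z_3z_4$ in its tree are disjoint. Every quadruple has such a pairing. So, after vertices of degree $2$ are suppressed, both trees are trivalent with six leaves. By a), no pairing has disjoint paths in both trees.

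Each tree has at least two disjoint cherries, that is, pairs of leaves with a common neighbour. Every cherry of one tree must meet every cherry of the other. So each tree has exactly two cherries, with the remaining two leaves attached along the path between them. We can then label the leaves so that they come in the order $\{1,2\},3,4,\{5,6\}$ in the first tree and $\{1,5\},3,4,\{2,6\}$ in the second. But now $13|46$ has disjoint paths in both trees, a contradiction.

Let $G$ be the complete multipartite graph $K_{1,1,1,1,t}$, where $t$ exceeds the number of solutions of $z+z'=1$ in $\{2,3\}$-units. In a representation of $G$ with $S$ we may assume that two of the singleton classes are $\{0\}$ and $\{1\}$. Each vertex $z$ of the large class lies in a $5$-clique with $0$ and $1$. By what we have shown, $z$ and $1-z$ are $\{2,3\}$-units. This contradicts the choice of $t$.
\end{proof}

\section{Proof of the result stated in Section \ref{s4}}\label{p4}

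\begin{proof}[Proof of Theorem \ref{infinite}]
Suppose that $G$ is embedded in $G_1\square G_2$ as stated. We may replace $G_1,G_2$ by the subgraphs induced on the projections of $G$. By Theorem \ref{main} both are representable with $S$. Let $a_i'$ and $a_i''$ be the labels of the two projections of the vertex $i$. For $t\in\Z_S^*$ put $a_i=a_i'+ta_i''$.

If distinct vertices $i,j$ agree in one coordinate, then $a_i-a_j$ is nonzero, and it is an $S$-unit exactly when $ij$ is an edge. If they differ in both coordinates, then by Theorem C the difference is zero or an $S$-unit for only finitely many $t$. So all but finitely many $t$ give representations of $G$. As $G$ is connected and neither projection is constant, $G$ has edges in both directions. The quotient of the differences along two such edges is a nonzero constant times $t$. Hence infinitely many of these representations are inequivalent.

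Conversely, take an infinite sequence of inequivalent representations, scaled so that the difference along one fixed edge is $1$. Passing to a subsequence, we may assume that each quotient of two edge differences is either constant or never repeats a value. Call an edge red if its difference is constant, and blue otherwise. Both colours occur, since $G$ is connected and the representations are inequivalent.

The differences around a cycle have sum zero. Split this sum into minimal vanishing subsums. One splitting occurs infinitely often, and by Theorem C the quotients within each of its subsums are constant. So each of these subsums has a single colour. It follows that, in every representation of the sequence, the red differences and the blue differences around any cycle have sum zero separately.

Fix one of the representations $(a_i)$ and a base vertex with label $0$. Let $a_i'$ and $a_i''$ be the sums of the red and of the blue differences along a path from the base vertex to $i$. These are well defined, and $a_i=a_i'+a_i''$. Put $G_1=\G_S(\{a_i'\})$ and $G_2=\G_S(\{a_i''\})$. Both graphs have chromatic number at most $p$. The map $i\mapsto(a_i',a_i'')$ is injective, sends edges to edges of $G_1\square G_2$, and has nonconstant projections. If the images of $i$ and $j$ are adjacent, then $a_i-a_j$ is an $S$-unit, so $ij$ is an edge of $G$. Thus the image is an induced subgraph.
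\end{proof}

\end{document}
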